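\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbp}{\mathbb P}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Curves forced below the second reduction number]{Curves forced by the Hilbert function below the second reduction number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the first difference of the Hilbert function of a projective scheme takes the same value $s>0$ in degrees $d$ and $d+1$. Ahn and Migliore showed that if $d$ exceeds the second reduction number, then the forms of degree $d$ in the ideal define a curve of degree $s$. We remove the hypothesis on $d$. Let $c$ be the codimension of the restriction of these forms to a general linear space of codimension two, so that the known case is $c=0$. We prove that the base locus contains a curve unless $c\ge2$ and an explicit inequality between $s$, $c$ and $d$ holds. For $d\ge 5$ this inequality is sharp for every $c\ge 2$, even among reduced sets of points. We also prove that a base locus containing no surface has a one-dimensional part of degree at least $s-O_c(d^{c+1})$, independently of the ambient space, and that the exponent is best possible.
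\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a closed subscheme of $\bbp^{n-1}$, for instance a finite set of points, with saturated ideal $I_Z\subset R$. Suppose that
\begin{equation}\label{flat}
\Delta H(R/I_Z,d)=\Delta H(R/I_Z,d+1)=s>0
\end{equation}
for some $d\ge2$. This paper asks when (\ref{flat}) forces a curve into the base scheme $Y$ of $(I_Z)_d$, and how large that curve has to be.

Extending a theorem of Davis \cite{D} on points in the plane, Bigatti, Geramita and Migliore \cite{BGM} proved that if $s\le d$ then $\ang{(I_Z)_{\le d}}$ is the saturated, $d$-regular ideal of a curve of degree $s$. (A curve need not be unmixed.) The main theorem of Ahn and Migliore \cite[Theorem 4.2]{AM} reaches the same conclusion whenever $d$ exceeds the second reduction number $r_2(R/I_Z)$. If we set
\begin{equation}\label{defc}
c=H\bigl(R/(I_Z+(L_1,L_2)),d\bigr),\qquad L_1,L_2\text{ general linear forms},
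\end{equation}
their hypothesis says exactly that $c=0$. They also pointed out that a complete intersection of three quartics in $\bbp^3$ satisfies (\ref{flat}) with no curve in $Y$. There $(d,s,c)=(4,12,2)$.

Later work has gone in two directions. Bigatti, Palezzato and Torielli \cite{BPT} treat base loci of any dimension, again above the appropriate reduction number. Chiantini and Migliore \cite{CM} study growth one short of Macaulay's bound, and their results produce a curve from (\ref{flat}) when $s\le 2d$. That range extends to $s\le 4d-5$ if one uses the Eisenbud--Green--Harris conjecture, of which a proof in characteristic zero is given in the recent preprint \cite{O}. Such criteria do not involve $c$, so they say nothing about large $s$, which is where \cite{AM} is strongest. Here we allow all values of $c$ and $s$. We do not use \cite{O}.

Section \ref{prelim} collects the tools. In section \ref{one} we treat $c=1$. We show that (\ref{flat}) still forces a curve, whatever $s$ is, and that if $Y$ contains no surface then the degree of this curve lies between $2d$ and $s$.

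Section \ref{free} contains the main work. Let $m^{\ang e}$ be Macaulay's bound and put
\[
\mu_e(m)=m^{\ang e}-\max\Bigl\{p\ge0:\ \tbinom{e+p-1}{e}\le m\Bigr\}.
\]
We prove that if (\ref{flat}) holds and $Y$ contains no curve, then
\begin{equation}\label{main1}
c\ge 2\qquad\text{and}\qquad s\le\mu_{d-1}(s-c).
\end{equation}
For $2\le c\le d-2$ the second inequality reads $s\ge (c+2)d-\binom{c+1}{2}-1$. The three quartics give equality in both parts of (\ref{main1}).

Thus a small value of $s$ forces a curve. In section \ref{degree} we show that a large value does too, and that the curve then has nearly the degree found in \cite{AM}. If $\dim Y\le 1$, the one-dimensional part of $Y$ has degree at least
\begin{equation}\label{main2}
s-\kappa\, d^{\,c+1},
\end{equation}
where $\kappa$ depends only on $c$ and vanishes for $c=0$. There is a similar bound when $\Delta H$ drops by $k$ instead of remaining constant. For a quantitative persistence theorem of a different kind, with bounds involving the number of variables, see Kuzmanovski \cite{K}.

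In section \ref{points} we assemble these results into Theorem \ref{main} and test them on reduced sets of points. For $d\ge5$ and each $c\ge 2$, the least $s$ permitted by (\ref{main1}) occurs. For each $c\geq 1$, the exponent in (\ref{main2}) cannot be lowered. We do not determine the \emph{largest} $s$ for which $Y$ can be finite; see Remark \ref{open}.

\section{Preliminaries}\label{prelim}

The field $K$ is algebraically closed of characteristic zero, and $S$ is a polynomial ring over $K$ with space of linear forms $V$. We use the following criterion.

\begin{Thm}[{\cite[Theorem 1.10]{BS}}]\label{BS}
Let $J\subset S$ be generated in degrees $\le t$. Suppose that $y_1,\dots,y_j\in V$, that multiplication by $y_i$ is injective on $(S/(J,y_1,\dots,y_{i-1}))_t$ for each $i$, and that $(J,y_1,\dots,y_j)_t=S_t$. Then $J$ is $t$-regular.
\end{Thm}

Order the monomials of degree $e\ge1$ in $x_1,x_2,\dots$ by letting $u<v$ if the last variable in which they differ has the larger exponent in $v$. The list begins $x_1^e,x_1^{e-1}x_2,\dots,x_2^e,x_1^{e-1}x_3,\dots$. Let $\min(u)$ be the least index of a variable dividing $u$. The list in degree $e+1$ arises from the list in degree $e$ by the substitution
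\begin{equation}\label{subst}
u\ \longmapsto\ x_1u,\ x_2u,\ \dots,\ x_{\min(u)}u .
\end{equation}
Let $\mathcal C_e(m)$ consist of the first $m$ monomials of degree $e$, and put
\[
m^{\ang e}=\sum_{u\in\mathcal C_e(m)}\min(u),\qquad m_{\ang e}=\#\{u\in\mathcal C_e(m): x_1\nmid u\}.
\]
If a standard graded algebra $A$ has $\dim A_e=m$, then $\dim A_{e+1}\le m^{\ang e}$ (Macaulay), and $\dim (A/LA)_e\le m_{\ang e}$ for a general linear form $L$ (Green); see \cite{G1}. The number $\mu_e(m)$ is $m^{\ang e}$ minus the number of pure powers in $\mathcal C_e(m)$.

\begin{Lem}\label{num}
Let $m\ge1$.
\begin{enumerate}
\item[(a)] $\mu_e(0)=\mu_e(1)=0$ and $\mu_e(m+1)>\mu_e(m)$.
\item[(b)] $\mu_e(m)=m-1+\mu_e(m_{\ang e})$.
\item[(c)] $m_{\ang e}\le1$ if and only if $m\le 2e$, and then $\mu_e(m)=m-1$.
\item[(d)] If $e\ge2$ then $\mu_{e-1}(m-m_{\ang e})<m$.
\end{enumerate}
\end{Lem}

\begin{proof}
Every monomial except $x_1^e$ contributes at least $1$ to $\mu_e$, which gives (a). Lowering all indices by one turns the monomials of $\mathcal C_e(m)$ prime to $x_1$ into $\mathcal C_e(m_{\ang e})$, which gives (b). The second monomial prime to $x_1$ has position $2e+1$, which gives (c).

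For (d), let $m'=m-m_{\ang e}$ and let $u$ be the last element of $\mathcal C_{e-1}(m')$. The multiples of $x_1$ in $\mathcal C_e(m)$ form $x_1\mathcal C_{e-1}(m')$, so (\ref{subst}) gives $m>(m')^{\ang{e-1}}-\min(u)$. Since $\mathcal C_{e-1}(m')$ contains at least $\min(u)$ pure powers, (d) follows.
\end{proof}

Part (a) of the next proposition was proved in \cite{CM} for growth one less than maximal. It is also a consequence of the Eisenbud--Green--Harris conjecture, but it has a short direct proof.

\begin{Prop}\label{growth}
Let $J\subset S$ be a homogeneous ideal, $e\ge1$ and $m=\dim (S/J)_e$.
\begin{enumerate}
\item[(a)] If $A=S/(J_e)$ has Krull dimension $\rho$, then $\dim A_{e+1}\le\mu_e(m)+\rho$.
\item[(b)] If $J_{e+1}$ is base point free, then $\dim(S/J)_{e+1}\le\mu_e(m)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Part (b) follows from (a), since at least $\rho$ further forms are needed to make $A$ Artinian. We prove (a) by induction on $e$ and then on $\dim V$. The cases $e=1$ and $m=0$ are clear.

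Let $L$ be general, let $k$ be the dimension of its kernel on $A_e$, and let $\bar m=\dim(A/LA)_e\le m_{\ang e}$. By induction,
\[
\dim A_{e+1}\le m-k+\mu_e(\bar m)+\max(\rho-1,0).
\]
By Lemma \ref{num}(a),(b) we are done unless $\rho=k=0$ and $\bar m\in\{0,m_{\ang e}\}$. Assume this. If $\bar m=0$, then $(J_e)$ is $e$-regular by Theorem \ref{BS}. This is impossible, as $A$ is Artinian and $A_e\ne0$.

So $\bar m=m_{\ang e}$. If $a\in A_{e-1}$ and $La=0$, then $L$ kills $Va$, so $Va=0$. Hence $J_e:V=J_e:L$ has codimension $m-m_{\ang e}$ in $S_{e-1}$. Part (b) in degree $e-1$ now contradicts Lemma \ref{num}(d).
\end{proof}

The following argument goes back to Strano and Green; see \cite{G2}.

\begin{Lem}\label{deriv}
Let $M$ be a finitely generated graded $S$-module, and fix $i$ and $t$. For general $L\in V$, every $a\in M_t$ with $L^ia=0$ satisfies $S_ia\subset LM$.
\end{Lem}

\begin{proof}
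The kernels of the $i$-th powers of linear forms make a vector bundle near $L$. So for $v\in V$ there is a family $a(\lambda)$ with $a(0)=a$ and $(L+\lambda v)^ia(\lambda)=0$. Differentiating $i$ times at $\lambda=0$ gives $v^ia\in LM$. The powers $v^i$ span $S_i$.
\end{proof}

Next we adapt the proof of the Grauert--M\"ulich theorem (see \cite{OSS}) to modules.

\begin{Lem}\label{GM}
Let $\dim V\ge2$. Let $M$ be a finitely generated graded $S$-module such that $M/LM$ has no socle in degree $d$ for general $L$. Let $U$ be the largest subspace of $M_d$ that lies in $LM_{d-1}$ for all $L$ in some dense open subset of $V$. Then a general $L$ maps $M_d/U$ injectively to $M_{d+1}/VU$.
\end{Lem}

\begin{proof}
Passing to $M/SU$ does not change $M/LM$, so we may assume $U=0$. Write $N_L$ for the kernel of $L$ on $M_d$. By Lemma \ref{deriv}, $N_L$ maps into the socle of $M/LM$. Hence $N_L\subset LM_{d-1}$ for general $L$.

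Take a general pair $L,L'$, with span $\Pi$, and put $L_\lambda=L+\lambda L'$. Let $H$ be the homology of
\[
\textstyle\bigwedge^2\Pi\otimes M_{d-1}\to\Pi\otimes M_d\to M_{d+1},
\]
and let $H_\lambda\subset H$ be the image of $L_\lambda\otimes N_{L_\lambda}$. Let $q(\lambda)\in N_{L_\lambda}$ be a local section. At a general $\lambda$, write $q=L_\lambda a$. The derivative of $L_\lambda\otimes q$ is
\[
L'\otimes L_\lambda a+L_\lambda\otimes\dot q\ \equiv\ L_\lambda\otimes(L'a+\dot q)
\]
modulo boundaries. This is a cycle, so its class lies in $H_\lambda$. Thus the map $\lambda\mapsto H_\lambda$ to the Grassmannian has zero derivative, and is constant.

In particular, for $q\in N_L$ there are $q'\in N_{L'}$ and $a\in M_{d-1}$ with
\[
L\otimes q-L'\otimes q'=L\otimes L'a-L'\otimes La .
\]
So $N_L\subset L'M_{d-1}$. Fixing $L$ and varying $L'$, we get $N_L\subset U=0$.
\end{proof}

We now fix the notation for sections \ref{one}--\ref{degree}. Let $W\subset S_d$ be a subspace, $d\ge2$, with base scheme $\Gamma$. Let $L\in V$ be general, and let a bar denote reduction modulo $L$. Put
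\[
A=S/(W),\qquad B=A/LA=\bar S/(\bar W),\qquad s=\dim A_d,\qquad c=\dim B_d.
\]
Let $C$ be the quotient of $B$ obtained by killing, for each $j<d$, the elements of $B_j$ annihilated by $\bar S_{d-j}$. Then $C$ agrees with $B$ in degrees $\ge d$ and has no socle in degrees $<d$. Finally put
\[
e=d-1,\qquad b=\dim C_e .
\]
A finite scheme is allowed to be empty. If $\Gamma$ is finite then $\bar W$ is base point free, and Proposition \ref{growth}(b) gives
\begin{equation}\label{cb}
c\le\mu_e(b).
\end{equation}

\begin{Lem}\label{bgreen}
We have $b\le (s-c)_{\ang e}$.
\end{Lem}

\begin{proof}
Multiplication by $L^i$ maps $B_{d-i}$ onto $L^iA_{d-i}/L^{i+1}A_{d-i-1}$. Its kernel is the image of $(0:_AL^i)_{d-i}$, which maps to zero in $C$ by Lemma \ref{deriv}. Summing over $i\ge1$ gives $s-c\ge\sum_{j\le e}\dim C_j$. The right side is $\dim C[z]_e$ for a new variable $z$, and the general hyperplane section of $C[z]$ is isomorphic to $C$. Now apply Green's theorem.
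\end{proof}

\section{The first case below the reduction number}\label{one}

If $L:A_d\to A_{d+1}$ is bijective, each $v\in V$ defines an operator $X_v=L^{-1}v$ on $A_d$, as in the normal form method of \cite{M}. These operators commute when $c=0$, and have commutators of rank at most one when $c=1$. Two matrices whose commutator has rank one are simultaneously triangularizable (Laffey \cite{L}, Guralnick \cite{Gu}; see \cite{ORS} for linear spaces of matrices). We need the following variant.

\begin{Lem}\label{trace}
Let $v\mapsto X_v$ be a linear map from $V$ to the endomorphisms of a finite-dimensional space $E$. Suppose that all commutators $[X_v,X_w]$ vanish on the kernel of a nonzero functional $F$. Let $E_0$ be the smallest subspace that contains their images and is stable under all $X_v$. Then $F(E_0)=0$.
\end{Lem}

\begin{proof}
Write $[X_v,X_w](a)=F(a)\,m(v,w)$ and put
\[
\tau_j(u_1,\dots,u_j;v,w)=F\bigl(X_{u_1}\cdots X_{u_j}m(v,w)\bigr)
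=\operatorname{tr}\bigl(X_{u_1}\cdots X_{u_j}[X_v,X_w]\bigr).
\]
We show by induction that $\tau_j=0$. The trace formula gives $\tau_0=0$. Let $j\ge1$. Exchanging two adjacent $u_i$ changes $\tau_j$ by a product of earlier $\tau$'s, so $\tau_j$ is symmetric in the $u_i$. The trace formula also gives $\tau_j(u^j;u,w)=0$. Differentiating this in $u$, we get
\[
j\,\tau_j(u^{j-1}v;u,w)=-\tau_j(u^j;v,w).
\]
Now evaluate the Jacobi identity on a vector $a$ with $F(a)=1$. It shows that $X_um(v,w)+X_vm(w,u)+X_wm(u,v)$ is a linear combination of values of $m$. Applying $FX_u^{j-1}$ and using $\tau_{j-1}=0$, we obtain
\[
0=\tau_j(u^j;v,w)+\tau_j(u^{j-1}v;w,u)+\tau_j(u^{j-1}w;u,v)=\Bigl(1+\frac2j\Bigr)\tau_j(u^j;v,w).
\]
Hence $\tau_j=0$.
\end{proof}

\begin{Thm}\label{c=1}
Suppose that $\Gamma$ is finite, $c=1$ and $\dim A_{d+1}\ge s$. Then $L:A_t\to A_{t+1}$ is surjective for all $t\ge d$, and $2d\le\deg\Gamma\le s$.
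\end{Thm}

\begin{proof}
By Proposition \ref{growth}(b), $\dim B_{d+1}\le\mu_d(1)=0$. This gives the surjectivity and the bound $\deg\Gamma\le s$, and shows that $L:A_d\to A_{d+1}$ is bijective.

For $a\in A_{d-1}$ we have $X_vX_w(La)=L^{-1}(vwa)$. So the commutators vanish on the hyperplane $LA_{d-1}$ of $E=A_d$, and Lemma \ref{trace} gives $E_0\subset LA_{d-1}$. The $X_v$ commute on $E/E_0$. They therefore make $Q=\bigoplus_{t\ge d}E/E_0$ into a graded $S$-module on which $L$ is injective. Since $A_{\ge d}$ has a linear presentation, the projection $E\to E/E_0$ extends to a homomorphism $A_{\ge d}\to Q$. This map kills every element annihilated by a power of $L$. Hence the saturation $I_\Gamma$ of $(W)$ satisfies
\[
(I_\Gamma)_d\subset W+(L).
\]
It follows that $\Gamma$ is nonempty, and that its Artinian reduction maps onto $C$ in degrees $\le d$. By (\ref{cb}) we have $b\ge2$, so $\dim C_j\ge2$ for $1\le j\le d-1$ by Macaulay's theorem. Thus $\deg\Gamma\ge1+2(d-1)+1=2d$.
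\end{proof}

\section{Base point free linear systems}\label{free}

When (\ref{cb}) is strict, the inequality in (\ref{main1}) follows quickly from Lemma \ref{bgreen}. We start by analyzing the case of equality.

\begin{Prop}\label{equality}
Suppose that $\bar W$ is base point free, $c=\mu_e(b)>0$ and $B_{d+1}\ne0$. For $y\in\bar V$ let $N_y$ be the kernel of $y:C_e\to C_d$. Then for general $x,y\in\bar V$,
\[
N_x\cap N_y=0\qquad\text{and}\qquad xN_y\cap yN_x=0 .
\]
\end{Prop}

\begin{proof}
Let $b'$ and $c'$ be the dimensions of $C/yC$ in degrees $e$ and $d$. By Proposition \ref{growth}(b), Green's theorem and Lemma \ref{num}(b),
\[
c'\le\mu_e(b')\le\mu_e(b_{\ang e})=c-b+1 .
\]
So $\dim N_y=b-c+c'\le1$. We may assume that $\dim N_y=1$, and then
\begin{equation}\label{c'}
c'=\mu_e(b_{\ang e}).
\end{equation}
As $C_e$ contains no socle, a general $x$ does not kill $N_y$. This is the first assertion.

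Suppose that the second fails. For general $x,y$ we can then choose generators $\phi_x,\phi_y$ of $N_x,N_y$ with $x\phi_y+y\phi_x=0$, so that $\alpha x+\beta y$ kills $\alpha\phi_x+\beta\phi_y$. Thus the rational map $y\mapsto N_y\in\bbp(C_e)$ has degree one on a general line. It is therefore given by a linear map $\phi:\bar V\to C_e$ with $y\phi(y)=0$ for all $y$. Polarizing,
\[
x\phi(z)=-z\phi(x)\qquad\text{for all }x,z\in\bar V .
\]
Put $\Phi=\phi(\bar V)$, $q=\dim\Phi\ge2$ and $\Omega=\bar V\Phi\subset C_d$. The expression $wx\phi(z)$ is symmetric in $w,x$ and skew in $x,z$, so it vanishes. Hence $\bar V\Omega=0$. Note also that $\bar V\phi(y)=y\Phi$ has dimension $q-1$ for general $y$. We claim that
\begin{equation}\label{claim}
\dim\Omega= q-1 .
\end{equation}

Grant this for the moment. Proposition \ref{growth}(b) for $C/(\Phi)$ gives $c-q+1\le\mu_e(b-q)$. If $b>q$, the right side is at most $\mu_e(b)-q=c-q$ by Lemma \ref{num}(a). So $b=q$. Then $\Omega=C_d$ and $B_{d+1}=\bar V\Omega=0$, contrary to hypothesis. It remains to prove (\ref{claim}). If $q=2$ it holds because $\Omega$ is a nonzero quotient of $\bigwedge^2\Phi$. Let $q\ge3$.

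\smallskip
\emph{Case 1: for general $y$ there is $\psi\in C_{e-1}$ with $\phi(y)=y\psi$.} For every $x$ we have $y(x\psi+\phi(x))=0$, so $x\psi+\phi(x)\in K\phi(y)$. Hence $z\phi(x)\equiv-zx\psi$ modulo $y\Phi$. The left side is skew in $x,z$ and the right side is symmetric. So $\Omega=y\Phi$, proving (\ref{claim}).

\smallskip
\emph{Case 2: $\phi(y)\notin yC_{e-1}$ for general $y$.} Now $\phi(y)$ is a nonzero socle element of $C/yC$. Factoring it out and applying Proposition \ref{growth}(b) gives $c'\le\mu_e(b'-1)$. Since $1\le b'\le b_{\ang e}$, equation (\ref{c'}) and Lemma \ref{num} force
\[
b'=b_{\ang e}=1,\qquad b\le 2e,\qquad c=b-1 .
\]
As $b\ge q\ge3$, we have $e\ge2$.

Multiplication by $y$ is injective on $C_{e-1}$. Indeed, a nonzero $\psi$ in its kernel would satisfy $\bar V\psi=K\phi(y)$. A hyperplane of $\bar V$ would then kill $\psi$ and hence $\phi(y)$, whereas $\dim\bar V\phi(y)=q-1\ge2$. So $\dim C_{e-1}=b-1$.

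Let $W'\subset\bar S_e$ be the kernel of $\bar S_e\to C_e$. Let $D=\bar S/(W')$, of Krull dimension $\rho$. Since $\mu_{e-1}(b-1)<b$ by Lemma \ref{num}(d), Proposition \ref{growth}(b) shows that $\rho\ge1$. The kernel $P$ of $D_d\to C_d$ has no common zero on $\operatorname{Proj}D$, so $\dim P\ge\rho$. Proposition \ref{growth}(a) then gives
\[
\dim P=\rho,\qquad \dim D_d=b-1+\rho .
\]
As $b^{\ang e}=b+1$, we have $\rho\le2$.

Suppose that $\rho=2$, and let $X\subset\operatorname{Proj}D$ be an integral curve. The space $(D/yD)_e$ is spanned by $\phi(y)$. So the general hyperplane $y=0$ meets $X$ in a single point $p_y$, and $\phi(y)$ does not vanish there. Thus $X$ is a line, and $P$ is a base point free pencil of degree $d$ on it. The member of $P$ through $p_y$ is $y\phi(y)$, which depends quadratically on $y$. But the map sending a point of $X$ to the member through it has degree $d\ge3$. This is a contradiction.

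So $\rho=1$, and Theorem \ref{c=1} applies to $W'$ in degree $e$. Since $b\le2e$, it shows that $\operatorname{Proj}D$ has degree $b$, and hence that $y:D_t\to D_{t+1}$ is bijective for all $t\ge e$. Thus $D$ agrees with $D[y^{-1}]$ in degrees $\ge e$. Put $\psi=\phi(y)/y\in D[y^{-1}]$. Then $x\psi\in D_e=C_e$ for all $x$, and the argument of Case 1 proves (\ref{claim}) without change.
\end{proof}

\begin{Thm}\label{bpf}
If $W$ is base point free and $\dim A_{d+1}\ge s>0$, then $c\ge2$ and $s\le\mu_{d-1}(s-c)$.
\end{Thm}

\begin{proof}
If $c=0$ then $L$ is bijective on $A_d$, so $(W)$ is $d$-regular by Theorem \ref{BS}, and $s=0$. The case $c=1$ is excluded by Theorem \ref{c=1}. So $c\ge2$, and in particular $\dim V\ge3$.

If $c<\mu_e(b)$, then Lemmas \ref{num} and \ref{bgreen} give
\[
\mu_e(s-c)=s-c-1+\mu_e\bigl((s-c)_{\ang e}\bigr)\ge s-c-1+\mu_e(b)\ge s .
\]
By (\ref{cb}) we may therefore assume that $c=\mu_e(b)$. We will find a subspace $U\subset LA_{d-1}$ such that
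\begin{equation}\label{U}
a\in A_{d-1},\ La\in U\quad\Longrightarrow\quad Va\subset U .
\end{equation}
This suffices. Indeed, let $u=\dim U$ and let $W_1\subset S_d$ be the preimage of $U$. Then $W_1$ is base point free of codimension $s-u>0$. By (\ref{U}), $W_1:V=W_1:L$ has codimension $s-c-u$ in $S_{d-1}$. Proposition \ref{growth}(b) gives $s-u\le\mu_e(s-c-u)$. In particular $s-c-u\ge 2$, so Lemma \ref{num}(a) yields $s\le\mu_e(s-c)$.

If $B_{d+1}=0$, then $L$ is injective on $A_d$ because $\dim A_{d+1}\ge s$. In this case $U=0$ satisfies (\ref{U}).

Suppose that $B_{d+1}\ne0$. Choose a general three-dimensional subspace $V'\subset V$. Define a module $M$ over $\operatorname{Sym}V'$, zero outside three degrees, by
\[
M_{d-1}=A_{d-1},\quad M_d=A_d,\quad
M_{d+1}=\operatorname{coker}\bigl(\textstyle\bigwedge^2V'\otimes A_{d-1}\to V'\otimes A_d\bigr).
\]
Let $L,x,y$ be a general basis of $V'$. Then $(M/LM)_d=B_d$, and $(M/LM)_{d+1}$ is the quotient of $\ang{x,y}\otimes B_d$ by the elements $x\otimes ya-y\otimes xa$ with $a\in C_e$. If $\omega\in B_d$ lies in the socle of $M/LM$, then $x\otimes\omega$ and $y\otimes\omega$ both have this form. This says that $\omega\in yN_x\cap xN_y$, so $\omega=0$ by Proposition \ref{equality}.

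Let $U$ be the subspace given by Lemma \ref{GM} for $M$, and suppose that $La\in U$. For $v\in V'$ we have $L(va)=v(La)\in V'U$ in $M_{d+1}$, so $va\in U$. Hence $V'a\subset L'A_{d-1}$ for every general $L'\in V'$. By the first assertion of Proposition \ref{equality}, the class of $a$ vanishes in the algebra $C$ formed with $L'$. That is, $Va\subset L'A_{d-1}$. By the definition of $U$ we get $Va\subset U$, which is (\ref{U}).
\end{proof}

\begin{Remk}
Although degree $d+1$ does not appear in the conclusion, the hypothesis on $A_{d+1}$ is needed. Let $W\subset K[x_1,\dots,x_5]_d$ have inverse system $K[X_1,X_2]_{d-1}\cdot\ang{X_3,X_4,X_5}$. Then $W$ is base point free and $s=3d$. A general $L$ kills $\ell^{d-1}\ell'$ whenever it kills $\ell\in\ang{X_1,X_2}$ and $\ell'\in\ang{X_3,X_4,X_5}$, so $c\ge2$. But $\mu_{d-1}(3d-2)<3d$ for $d\ge5$. Thus Theorem \ref{bpf} does not follow from a restriction theorem for all base point free systems.
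\end{Remk}

\section{The degree of the base scheme}\label{degree}

We now bound how far $\deg\Gamma$ can fall below $s$. The idea is that the kernel of $L$ is generated by a bounded number of elements over a bounded number of variables.

\begin{Thm}\label{stable}
For all $c,k\ge0$ there is a constant $\kappa(c,k)$, with $\kappa(0,0)=0$, that has the following property. If $\Gamma$ is finite and $\dim A_{d+1}\ge s-k$, then
\[
\deg\Gamma\ge s-\kappa(c,k)\,d^{\,c+k+1}.
\]
\end{Thm}

\begin{proof}
Call a quantity \emph{bounded} if it has an upper bound depending only on $c$ and $k$. In the case $d\le c$, the degree $d$ is itself bounded.

Put $c_t=\dim B_t$. For $t\ge d$ we have $c_{t+1}\le\mu_t(c_t)$. If $c<d$, the $c_t$ therefore decrease strictly until they vanish. For any $c$ and $d$, the sequence $\gamma_d=c$, $\gamma_{t+1}=\mu_t(\gamma_t)$ reaches zero. Otherwise the monomial ideal complementary to the sets $\mathcal C_t(\gamma_t)$, which lie in finitely many variables, would need generators in all large degrees. So in every case $\sigma=\sum_{t\ge d}c_t$ is bounded, and $B_{d+\sigma}=0$.

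Let $N=(0:_AL)_{\ge d}$. Summing $\dim A_{t+1}-\dim A_t=c_{t+1}-\dim N_t$ over $t\ge d$ gives $\deg\Gamma\ge s-\dim_KN$. So we have to bound $\dim_KN$.

Let $y_1=L,y_2,\dots,y_w$ be a general basis of $V$. Write $H_i(j)$ for the Koszul homology $H_i(y_1,\dots,y_j;A)$, and put $\eta_j=\dim H_1(j)_{d+1}$. There are exact sequences
\begin{equation}\label{koszul}
H_1(j)_{t-1}\xrightarrow{y_{j+1}}H_1(j)_t\to H_1(j+1)_t\to H_0(j)_{t-1}\xrightarrow{y_{j+1}}H_0(j)_t .
\end{equation}
Also $H_1(w)_t=0$ for $t>d$, because $(W)$ is generated in degree $d$.

\smallskip
\emph{Step 1. If $H_0(\ell)_d=0$, then $\eta_{\ell+1},\eta_{\ell+2},\dots$ decrease strictly until they vanish.}

By (\ref{koszul}), for $j\ge\ell$ we have $\eta_{j+1}\le\eta_j$, with equality exactly when $V\cdot H_1(j)_d=0$. Suppose that equality holds for some $j\ge\ell+1$. Since $A_d=(y_1,\dots,y_{j-1})A_{d-1}$, every Koszul $1$-cycle of degree $d$ on $y_1,\dots,y_{j+1}$ is the sum of a cycle on $y_1,\dots,y_j$ and a cycle on $y_1,\dots,y_{j-1},y_{j+1}$. Both of these $j$-tuples are general, so $V\cdot H_1(j+1)_d=0$. Continuing in this way, we get $\eta_j=\eta_w=0$.

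\smallskip
\emph{Step 2. There is a bounded $r$ with $H_1(r+1)_t=0$ for all $t>d$. If $c<d$, we can take $r\le c+k+1$.}

If an index below would exceed $w$, we simply take $r=w-1$. Note first that $\eta_1=\dim N_d\le k+c_{d+1}$.

If $c=0$, take $\ell=1$. Then $\eta_2\le k$, and $\eta_{k+2}=0$ by Step 1.

If $1\le c<d$, Green's theorem lets us take $\ell=2$, and (\ref{koszul}) gives
\[
\eta_2\le\eta_1+(c-c_{d+1})\le c+k.
\]
Moreover $V\cdot H_1(2)_d\ne0$. Otherwise, by (\ref{koszul}), $V$ would kill the kernel of $y_2$ on $B_{d-1}$. Then $y_2$ would be injective on $C_e$, so $b\le c\le e$, contradicting (\ref{cb}) and Lemma \ref{num}(c). Hence $\eta_3\le c+k-1$, and $\eta_{c+k+2}=0$ by Step 1.

If $c\ge d$, Green's theorem lets us take $\ell=c+1$. Then $\eta_\ell\le\eta_1+c^2$ is bounded, and we again use Step 1.

In each case we have found $r$ of the required size with $H_0(r+1)_d=0$ and $\eta_{r+1}=0$. Suppose that $H_1(r+1)_t=0$ for some $t>d$. By (\ref{koszul}), $H_1(j)_t=0$ for all $j\ge r+1$, and then $H_1(r+1)_{t+1}\cong H_1(w)_{t+1}=0$. This completes Step 2.

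\smallskip
\emph{Step 3. The size of $N$.}

Let $T=K[y_2,\dots,y_{r+1}]$. Separating $y_1$ from the other variables in the Koszul complex gives the exact sequence
\[
H_2(y_2,\dots,y_{r+1};B)_{t+1}\to\bigl((0:_AL)\otimes_TK\bigr)_t\to H_1(r+1)_{t+1}.
\]
By Step 2, the $T$-module $N$ needs at most $\binom r2c_{t-1}$ generators in each degree $t>d$. So it has a set of $g\le k+c_{d+1}+\binom r2\sigma$ generators, with degrees between $d$ and $d+\sigma$. Consequently $\dim N_t\le\nu$ for all $t\le d+\sigma+1$, where $\nu\ge1$ is bounded.

Let $a$ be one of these generators. The algebra $S/\operatorname{Ann}(a)$ has embedding dimension $\dim Va\le\nu$. Its ideal contains $W$ and $L$, so it is base point free in degree $d$. The algebra is therefore a quotient of an Artinian complete intersection of at most $\nu$ forms of degree $d$, and it vanishes in degrees above $\nu(d-1)$. Hence $\dim_KTa\le(\nu d)^r$, and
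\[
\dim_KN\le g\,\nu^r d^{\,r}.
\]
If $c<d$ then $r\le c+k+1$, and if $c\ge d$ the whole right side is bounded. If $c=k=0$ then $g=0$.
\end{proof}

\section{Application to the Hilbert functions of points}\label{points}

We return to a closed subscheme $Z\subset\bbp^{n-1}$ and a degree $d\ge2$. Let $s=\Delta H(R/I_Z,d)>0$, let $c$ be as in (\ref{defc}), and let $Y$ be the scheme defined by $\ang{(I_Z)_{\le d}}$. If $\dim Y\le1$, we write $\deg_1Y$ for the degree of its one-dimensional part, which is $0$ when $Y$ is finite.

\begin{Thm}\label{main}
Suppose that $\Delta H(R/I_Z,d+1)\ge s$.
\begin{enumerate}
\item[(a)] If $c\le1$, or if $s>\mu_{d-1}(s-c)$, then $Y$ contains a curve.
\item[(b)] If $\dim Y\le1$, then $\deg_1Y\ge s-\kappa(c,0)\,d^{\,c+1}$.
\item[(c)] If $\dim Y\le1$ and $c=1$, then $2d\le\deg_1Y\le s$. If moreover $\deg_1Y=s$, then $\ang{(I_Z)_{\le d}}$ is saturated and $(d+1)$-regular.
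\end{enumerate}
If we assume only that $\Delta H(R/I_Z,d+1)\ge s-k$, then {\rm(b)} holds with error term $\kappa(c,k)\,d^{\,c+k+1}$.
\end{Thm}

\begin{proof}
Let $S=R/(L_1)$ and let $W$ be the image of $(I_Z)_d$. As $I_Z$ is saturated, $\dim A_d=s$ and $\dim A_{d+1}\ge\Delta H(R/I_Z,d+1)$. The two meanings of $c$ agree, and $\Gamma$ is a general hyperplane section of $Y$. Everything except the last sentence of (c) now follows from Theorems \ref{bpf}, \ref{stable} and \ref{c=1}.

For that sentence, put $I'=\ang{(I_Z)_{\le d}}$. By Theorem \ref{c=1} and $\deg\Gamma=s$, multiplication by $L_2$ is bijective on $A_t$ for all $t\ge d$. In particular $\dim A_{d+1}=s$, so $I'$ and $I_Z$ agree modulo $L_1$ in degree $d+1$. Since $I_Z:L_1=I_Z$, they agree in all degrees $\le d+1$. Hence $L_1$ is injective on $(R/I')_{d+1}$, and Theorem \ref{BS}, applied to $L_1,L_2$, shows that $I'$ is $(d+1)$-regular. So $I'$ is saturated in degrees $\ge d+1$. In lower degrees it equals $I_Z$.
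\end{proof}

\begin{Coro}\label{explicit}
Suppose that $d\ge4$ and $\Delta H(R/I_Z,d+1)\ge s$, and that $Y$ is finite. Then $s\ge4d-4$. If $c\le d-2$, then
\[
(c+2)d-\binom{c+1}2-1\ \le\ s\ \le\ \kappa(c,0)\,d^{\,c+1}.
\]
\end{Coro}

\begin{proof}
The upper bound is Theorem \ref{main}(b). By part (a) and Lemma \ref{num}(b), we have $c\ge2$ and $\mu_e((s-c)_{\ang e})\ge c+1$, where $e=d-1$. By Lemma \ref{num}(c), $(s-c)_{\ang e}\ge j+2$ for each $j\le\min(c,d-2)$. The $(j+2)$-th monomial of degree $e$ prime to $x_1$ has position $(j+2)d-\binom{j+2}2$, so $s-c$ is at least this number. Take $j=2$ and $j=c$.
\end{proof}

For $s\le2d$ we can identify the degree and the ideal of the curve, whose existence in this range is due to \cite{CM}.

\begin{Coro}
If {\rm(\ref{flat})} holds with $s\le2d$, then either $Y$ contains a plane, or $\ang{(I_Z)_{\le d}}$ is the saturated, $(d+1)$-regular ideal of a curve of degree $s$.
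\end{Coro}

\begin{proof}
Green's theorem gives $c\le1$, so $Y$ meets a general linear space of codimension two in at most one point. If $\dim Y\ge2$, then $Y$ therefore contains a plane. Otherwise apply \cite[Theorem 4.2]{AM} if $c=0$, and Theorem \ref{main}(c) if $c=1$.
\end{proof}

Two of our examples use the lifting of monomial ideals \cite{GGR}. Given a monomial ideal $J\subset K[x_1,\dots,x_q]$, replace each factor $x_i^a$ of each minimal generator by $\prod_{0\le j<a}(x_i-jx_0)$. The result is a radical ideal, modulo which $x_0$ is a nonzerodivisor, and which reduces to $J$ modulo $x_0$. If $J$ is Artinian, we obtain a reduced finite set $Z$ for which $\Delta H$ counts the monomials outside $J$. The scheme $Y$ is then defined by the lifting of $\ang{J_{\le d}}$.

\begin{Ex}\label{sharp1}
We show that Theorem \ref{main}(a) is sharp. Let $d\ge5$ and $s\ge4d-4$, and let $m$ be least with $\mu_{d-1}(m)\ge s$. Let $\mathcal S$ consist of the first $s$ monomials of degree $d$ that are not pure powers. By (\ref{subst}), their divisors of degree $d-1$ lie in $\mathcal C_{d-1}(m)$.

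Again by (\ref{subst}), the number of monomials of degree $d+1$ all of whose divisors of degree $d$ lie in $\mathcal S$ is $s+\sum_{u\in\mathcal S}\epsilon(u)$. Here $\epsilon(u)=\min(u)-1$, except that $\epsilon(x_i^{d-1}x_l)=i-2$ for $i<l$. We check that the sum is nonnegative. The only negative terms are $\epsilon(x_1^{d-1}x_l)=-1$, one at the first appearance of each $x_l$ with $l\ge2$. The first $4d-4$ terms end at $x_2^{d-3}x_3^3$ and add up to $0$. The monomial $x_2^{d-4}x_3^4$ contributes $1$ before $x_4$ appears. For $l\ge4$, the monomial $x_2x_l^{d-1}$ contributes $1$ before $x_{l+1}$ appears.

So we can choose $s$ such monomials of degree $d+1$. Let the monomials outside $J$ be these, those of $\mathcal S$, and all their divisors. Lifting $J$ gives a set $Z$ satisfying (\ref{flat}). The scheme $Y$ is finite, because $J$ contains every $x_i^d$. We have
\[
c\ge s-\Delta H(R/I_Z,d-1)\ge s-m,
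\]
while Theorem \ref{main}(a) gives $c\le s-m$. Thus $c$ has the largest value that (\ref{main1}) allows. The number $s-m$ equals $2$ at $s=4d-4$, and increases without bound in steps of $0$ or $1$. Hence for every $c\ge2$ the least $s$ allowed by (\ref{main1}) occurs.
\end{Ex}

\begin{Ex}
For $2\le c\le d-2$, the lower bound in Corollary \ref{explicit} is attained by points with the Uniform Position Property. A general complete intersection of type $(c+2,d,d)$ in $\bbp^3$ has this property. Restricting its equations to a line shows that (\ref{defc}) equals $c$. Its first difference in degrees $d$ and $d+1$ is $s=(c+2)d-\binom{c+1}2-1$ and $s+c-2$. A subset of suitable size therefore satisfies (\ref{flat}) and lies on the same hypersurfaces of degree $d$.
\end{Ex}

\begin{Ex}\label{sharp2}
We show that the exponent in Theorem \ref{main}(b) is optimal. Let $1\le c<d$, $k\ge0$ and $r=c+k+1$. Let $D$ be the monomial quotient of $K[x_2,\dots,x_{r+1}]$ whose basis consists of all monomials of degree $<d$ and all $x_2^ix_3^j$ with $j\le c$. Put $A=D[x_1]/(x_1^d)$. Its ideal is generated in degree $d$, and
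\[
s=\dim A_d=\binom{d+r-1}{r}+c,\quad \dim A_{d-1}=s-c,\quad \dim A_{d+1}=s-k .
\]
For large $t$ we have $\dim A_t=(c+1)d$.

Let $Z$ be the lifting of $A/A_{\ge d+2}$. The number (\ref{defc}) is at least $\dim A_d-\dim A_{d-1}=c$. The linear forms $x_0$ and $x_1+x_2+x_3$ give the value $c$, so it equals $c$ by semicontinuity. Thus
\[
s-\deg_1Y=\binom{d+c+k}{c+k+1}+c-(c+1)d,
\]
which grows like $d^{\,c+k+1}$. For $c=1$ and $k=0$ we get $\deg_1Y=2d$ and $s=\binom{d+1}2+1$. So the bound $2d$ in Theorem \ref{main}(c) is attained, and the equality $\deg_1Y=s$ of \cite{AM} does not extend to $c=1$.
\end{Ex}

\begin{Remk}\label{open}
Let $2\le c\le d-2$. In Example \ref{sharp2} take $r=c$ instead, and replace the condition on $x_2^ix_3^j$ by $i\le d-1$ and $j\le c+1$. The same computation gives a set satisfying (\ref{flat}), with invariant $c$, with $Y$ finite, and with $s=\binom{d+c-1}{c}+c$. For fixed $c\ge2$, the largest $s$ for which (\ref{flat}) fails to force a curve therefore grows at least like $d^{\,c}$ and at most like $d^{\,c+1}$. We do not know whether this example is extremal.
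\end{Remk}

\end{document}
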